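\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\jh}{\hat\jmath}
\newcommand{\ii}{\mathbf i}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Intermediate dimensions of self-affine carpets and sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variational formula for the intermediate dimensions of every diagonal self-affine set in $\R^d$ satisfying a weak separation condition. These dimensions exist and are continuous on $[0,1]$. The result applies to all Gatzouras--Lalley and Bara\'nski carpets, for which the formula is finite-dimensional, and to their analogues in every dimension. For Gatzouras--Lalley carpets with non-uniform fibres we show that $\dim_\theta\Lambda$ is strictly increasing, always has a phase transition, and satisfies $\dim_\theta\Lambda-\hd\Lambda\sim(K/|\log\theta|)^{\omega/(\omega-1)}$ as $\theta\to0$, for an explicit constant $K$ and even integer $\omega$. The constant is new even for Bedford--McMullen carpets, where $\omega=2$, and we give a carpet with $\omega=4$.
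\end{abstract}
\maketitle

\section{Introduction}

\subsection{Self-affine carpets and sponges}

Intermediate dimensions, due to Falconer, Fraser and Kempton~\cite{FFK}, measure what is gained by allowing the sets in a cover to have different sizes. For $\theta\in(0,1]$ and a bounded set $F\subset\R^d$, consider the infimum of $\sum_i|U_i|^s$ over covers of $F$ with $\delta^{1/\theta}\le|U_i|\le\delta$. Then $\overline\dim_\theta F$ (respectively $\underline\dim_\theta F$) is the infimum of those $s$ for which this quantity has upper (respectively lower) limit $0$ as $\delta\to0$. When the two agree we say that $\dim_\theta F$ exists. The value $\theta=1$ gives box dimension, and one sets $\dim_0F=\hd F$. Both functions are non-decreasing, and they are continuous on $(0,1]$ but not always at $0$.

We study the attractor $\Lambda$ of a \emph{diagonal} iterated function system (IFS)
\[
f_i(z)=\operatorname{diag}(\lambda_{i,1},\dots,\lambda_{i,d})z+z_i,\qquad 0<|\lambda_{i,j}|<1,\quad i\in\A,
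\]
where $\A$ is finite. After a change of coordinates, each $f_i$ maps $[0,1]^d$ into itself. The standard examples are as follows.
\begin{itemize}
\item For a \emph{Bedford--McMullen sponge} the images of $[0,1]^d$ are cells of an $n_1\times\dots\times n_d$ grid, $2\le n_1\le\dots\le n_d$. When $d=2$ and $n_1<n_2$ it is called a carpet.
\item For a \emph{Gatzouras--Lalley carpet} the images of $[0,1]^2$ have disjoint interiors and are arranged in columns with disjoint interiors. The maps in column $\jh$ have the same first coordinate, with ratio $a_{\jh}$, and each has height $b_i<a_{\jh}$.
\item For a \emph{Bara\'nski carpet} the images of $[0,1]^2$ are cells of a grid with arbitrary column widths and row heights.
\end{itemize}

\subsection{Previous results}

The Hausdorff and box dimensions of these sets usually differ, and were found in~\cite{Bed,McM,KP,LG,Bar}. Das and Simmons~\cite{DS} obtained the Hausdorff dimension of a large class of sponges, and showed that for $d\ge3$ it can exceed the supremum of the dimensions of invariant measures; see also~\cite{BB}. Box dimensions of sponges were computed by Kolossv\'ary~\cite{Kol}. For Hausdorff and box dimensions under weak separation, see Feng and Hu~\cite{FH} and B\'ar\'any and David~\cite{BD}.

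Much less is known for $0<\theta<1$. The closest earlier result is the formula of Banaji and Kolossv\'ary for Bedford--McMullen carpets (\cite{BK}, \cite[Theorem~5.2.1]{Thesis}). Write $\gamma=\log n_2/\log n_1$. For non-uniform fibres they showed that $\dim_\theta\Lambda$ is strictly increasing, has a corner at each $\gamma^{-L}$, and exceeds $\hd\Lambda$ by an amount comparable to $(\log\theta)^{-2}$ for small $\theta$. They posed the problem of treating Gatzouras--Lalley carpets, Bara\'nski carpets and higher-dimensional sponges, and asked whether the intermediate dimensions of a Gatzouras--Lalley carpet can be differentiable on $(0,1)$ \cite[Section~5.2.3]{Thesis}. To our knowledge, even the existence of $\dim_\theta\Lambda$ has remained open for these three families.

\subsection{Summary of results}

Theorem~\ref{t:main} gives existence, a formula, and continuity at $0$, for all three families and for many overlapping systems. Some separation is necessary: Banaji~\cite{Ban26} has constructed a diagonal self-affine set in $\R^3$ whose box dimension does not exist, so neither does $\dim_\theta$ for $\theta$ near $1$. For carpets, Theorem~\ref{t:carpets} reduces the formula to a finite-dimensional one.

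For Gatzouras--Lalley carpets we then describe the graph of $\theta\mapsto\dim_\theta\Lambda$ (Theorem~\ref{t:form}) and find its exact behaviour at $0$ (Theorem~\ref{t:asymp}). Our answer to the differentiability question is partial. With non-uniform fibres the function is never analytic on $(0,1)$, and it is not differentiable on $(0,1)$ for carpets close to a Bedford--McMullen carpet with non-uniform fibres (Proposition~\ref{p:corner}).

\section{Results and examples}

\subsection{Main result: formula for intermediate dimensions}

For a probability vector $p$ on $\A$ let $\chi_j(p)=-\sum_ip_i\log|\lambda_{i,j}|$. A non-empty set $I\subseteq\{1,\dots,d\}$ is \emph{relevant} if there is $p$ with $\chi_j(p)<\chi_k(p)$ for all $j\in I$, $k\notin I$. In particular $\{1,\dots,d\}$ is relevant. For a word $w$, let $f_w$ be the corresponding composition and $f_w^I$ the map that it induces on $\R^I$. Our hypothesis is the weak separation condition
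\begin{equation}\label{e:S}\tag{S}
\mathcal N_\ell:=\max_{I\text{ relevant}}\ \sup_{z\in\R^I}\#\{\,f_w^I: w\in\A^\ell,\ z\in f_w^I([-1,2]^I)\,\}=e^{o(\ell)}.
\end{equation}
This counts maps rather than words, so exact overlaps are allowed.

We call the IFS \emph{separated} if, for each relevant $I$, the distinct maps among the $f_i^I$ satisfy the open set condition. This includes all the examples above and the sponges of~\cite{DS}. It implies~\eqref{e:S}, because words of length $\ell$ have polynomially many linear parts, and comparing volumes bounds the count for each linear part by a constant.

For a shift-invariant probability measure $\mu$ on $\A^\N$, let $\chi_j(\mu)$ be $\chi_j$ of its one-symbol marginal, and set
\[
h_I(\mu)=\lim_{\ell\to\infty}\frac1\ell H_\mu(f^I_{\ii|\ell})=\inf_\ell\frac1\ell H_\mu(f^I_{\ii|\ell}).
\]
Here $H_\mu$ is the Shannon entropy of the random map, which is subadditive in $\ell$. Let $\K$ be the set of vectors $((\chi_j(\mu))_j,(e_I)_{I\text{ relevant}})$ with $\mu$ invariant and $0\le e_I\le h_I(\mu)$. Since $h_I$ is concave and upper semicontinuous, $\K$ is compact and convex.

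A \emph{path} is a function $\Gamma=((X_j)_j,(E_I)_I)$ on $[0,\infty)$ with $\Gamma(0)=0$, all of whose difference quotients lie in $\K$. Put $I(r,t)=\{j:X_j(t)<r\}$, which is relevant or empty. With $E_\varnothing=0$, define
\begin{equation}\label{e:Phi}
\Phi_\Gamma(r)=\int_0^\infty E'_{I(r,t)}(t)\,dt .
\end{equation}
One should think of $\Phi_\Gamma(r)$ as the entropy at scale $e^{-r}$ of a point whose digits have slowly varying statistics. For exponentially periodic probability vectors this expression appears in~\cite{DS}.

\begin{theorem}\label{t:main}
Let $\Lambda\subset\R^d$ be the attractor of a diagonal IFS satisfying~\eqref{e:S}. For every $\theta\in[0,1]$, $\dim_\theta\Lambda$ exists and equals
\[
D(\theta):=\max_\Gamma\ \inf_{\theta\le r\le1,\ r>0}\frac{\Phi_\Gamma(r)}r .
\]
The function $\theta\mapsto\dim_\theta\Lambda$ is continuous on $[0,1]$.
\end{theorem}

Continuity at $0$ is the hypothesis of the projection theorem of Burrell, Falconer and Fraser (\cite{BFF}, \cite[Theorem~1.4.3]{Thesis}). So if $\hd\Lambda<k<d$, then every orthogonal projection of $\Lambda$ to a $k$-dimensional subspace has upper box dimension less than $k$.

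Let $H_I(p)$ be the entropy of $f_i^I$ when $i$ has law $p$. Then $h_I(\mu)\le H_I(p)$ if $\mu$ has marginal $p$. For a separated IFS equality holds when $\mu$ is Bernoulli, since $f_w^I$ determines the maps $f^I_{w_k}$. Thus in the separated case
\begin{equation}\label{e:Ksep}
\K=\{\,((\chi_j(p))_j,(e_I)_I): p\text{ a probability vector},\ 0\le e_I\le H_I(p)\,\}.
\end{equation}

For a Bedford--McMullen sponge the maximum over paths can be removed. Identify $\A$ with the set of chosen cells, and let $\A_k$ be its projection to the first $k$ coordinates. Given $w_1\ge\dots\ge w_d\ge0$, define nested sums of the type used in~\cite{KP} by $P_d=0$ on $\A_d$ and
\[
P_{k-1}(u)=w_k\log\sum_{u'\in\A_k\text{ extending }u}e^{P_k(u')/w_k}\qquad(u\in\A_{k-1}),
\]
with $P_{k-1}=0$ if $w_k=0$. Write $P(w_1,\dots,w_d)=P_0$.

\begin{corollary}\label{c:sponge}
For a Bedford--McMullen sponge and $\theta\in(0,1]$,
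\[
\dim_\theta\Lambda=\min_\nu\int_0^\infty P\bigl(W_\nu(t\log n_1),\dots,W_\nu(t\log n_d)\bigr)\,dt,
\]
where $\nu$ ranges over measures on $[\theta,1]$ with $\int r\,d\nu(r)=1$, and $W_\nu(r)=\nu((r,\infty))$.
\end{corollary}

\subsection{A finite formula for carpets}

Let $\Lambda$ be a Gatzouras--Lalley or Bara\'nski carpet. Write $H=H_{\{1,2\}}$ and $H_1=H_{\{1\}}$. Extend $\chi_1,\chi_2,H,H_1$ to be homogeneous of degree one on $[0,\infty)^\A$. The first two are linear, and the last two are concave and superadditive.

A \emph{configuration of order $L\ge1$} is a sequence $m_0,\dots,m_{2L+1}\in[0,\infty)^\A$ with $m_0\ne0$ whose partial sums $M_k=m_0+\dots+m_k$ satisfy
\[
r_k:=\chi_2(M_k)=\chi_1(M_{k+2})\qquad(0\le k\le2L-1).
\]
Its \emph{ratio} is $r_0/r_{2L-1}$ and its \emph{value} is $\min_k\Phi_k/r_k$, where
\[
\Phi_k=H(m_0)+\dots+H(m_k)+H_1(m_{k+1})+H_1(m_{k+2}).
\]
Let $V(\theta)$ be the supremum of the values of configurations of ratio $\theta$, and define $V^*(\theta)$ in the same way with the coordinates interchanged. For a Gatzouras--Lalley carpet put $\gamma(p)=\chi_2(p)/\chi_1(p)$, and let $1<\gamma_-\le\gamma_+$ be its minimum and maximum.

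\begin{theorem}\label{t:carpets}
Let $\theta\in(0,1)$. For a Gatzouras--Lalley carpet, $\dim_\theta\Lambda=V(\theta)$. The supremum is attained, and only orders with $\gamma_-^{L-1}\le1/\theta\le\gamma_+^L$ occur. For a Bara\'nski carpet, $\dim_\theta\Lambda=\max\{\hd\Lambda,V(\theta),V^*(\theta)\}$.
\end{theorem}

The configurations with given order and ratio, and value at least $s$, form a convex set. So for a Gatzouras--Lalley carpet, deciding whether $\dim_\theta\Lambda\ge s$ amounts to finitely many finite-dimensional convex problems.

\subsection{Form of the intermediate dimensions}\label{s:form}

In this subsection $\Lambda$ is a Gatzouras--Lalley carpet. Let $Z_{\jh}(\beta)=\sum b_i^\beta$, summed over the maps in column $\jh$. Define $s_{\jh}$ and $d_1$ by $Z_{\jh}(s_{\jh})=1$ and $\sum_{\jh}a_{\jh}^{d_1}=1$. Lalley and Gatzouras~\cite{LG} proved that
\begin{equation}\label{e:LG}
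\hd\Lambda=\max_p\,(x(p)+y(p)),\qquad x=\frac{H_1}{\chi_1},\quad y=\frac{H-H_1}{\chi_2},
\end{equation}
and that the Hausdorff and box dimensions coincide if all the $s_{\jh}$ are equal. We therefore assume \emph{non-uniform fibres}, meaning that $s_-:=\min s_{\jh}<\max s_{\jh}=:s_+$. Define $\Psi(0)=0$, and define $\Psi(\rho)$ for $\rho>0$ by $\sum_{\jh}a_{\jh}^{d_1}Z_{\jh}(\Psi(\rho)/\rho)^\rho=1$.

\begin{theorem}\label{t:form}
For a Gatzouras--Lalley carpet with non-uniform fibres, the function $\theta\mapsto\dim_\theta\Lambda$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is strictly increasing on $[0,1]$.
\item For $\theta\in[1/\gamma_-,1]$,
\[
\dim_\theta\Lambda=d_1+\min_{0\le\rho\le1}\frac{\theta\Psi(1)+(1-\theta)\Psi(\rho)}{\theta+(1-\theta)\rho}.
\]
\item It is not real analytic on $(0,1)$.
\end{enumerate}
\end{theorem}

To describe the behaviour at $0$, define $\beta_0\in(s_-,s_+)$ by $\sum_{\jh}a_{\jh}^{d_1}\log Z_{\jh}(\beta_0)=0$. By Lemma~\ref{l:ridge} below, for $\beta\in(\beta_0,s_+)$ the equations
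\begin{equation}\label{e:ridge}
\sum_{\jh}a_{\jh}^\alpha Z_{\jh}(\beta)^\rho=1,\qquad\sum_{\jh}a_{\jh}^\alpha Z_{\jh}(\beta)^\rho\log Z_{\jh}(\beta)=0
\end{equation}
have a unique solution $(\alpha(\beta),\rho(\beta))$. Let $p_\beta$ be the probability vector giving weight $a_{\jh}^\alpha Z_{\jh}(\beta)^{\rho-1}b_i^\beta$ to a map $i$ in column $\jh$. The same lemma shows that $S(\beta):=\alpha(\beta)+\beta$ is analytic and has maximum $\hd\Lambda$, attained on a finite set $\mathcal B$. For $\beta\in\mathcal B$ write
\[
\hd\Lambda-S(\beta+z)\sim\kappa_\beta z^{\omega_\beta}\quad(z\to0),\qquad\kappa_\beta>0,\quad\omega_\beta\in2\N .
\]

\begin{theorem}\label{t:asymp}
For a Gatzouras--Lalley carpet with non-uniform fibres, let $\omega=\max_{\mathcal B}\omega_\beta$ and
\[
K=\frac{2\pi}{\omega\sin(\pi/\omega)}\sum_{\beta\in\mathcal B,\ \omega_\beta=\omega}\kappa_\beta^{-1/\omega}\log\gamma(p_\beta).
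\]
Then
\[
\dim_\theta\Lambda-\hd\Lambda\sim\Bigl(\frac K{|\log\theta|}\Bigr)^{\omega/(\omega-1)}\qquad\text{as }\theta\to0 .
\]
\end{theorem}

Our last result says that corners are not an artefact of having a constant ratio $\gamma$.

\begin{prop}\label{p:corner}
Let $\Lambda_0$ be a Bedford--McMullen carpet with non-uniform fibres, let $L\in\N$, and let $U$ be a neighbourhood of $\gamma^{-L}$. If a Gatzouras--Lalley carpet $\Lambda$ has the same number of maps in each column as $\Lambda_0$, and its contraction ratios are close enough to those of $\Lambda_0$, then $\theta\mapsto\dim_\theta\Lambda$ fails to be differentiable at some point of $U$.
\end{prop}

We leave the following open.

\begin{question}
Does every Gatzouras--Lalley carpet with non-uniform fibres have a point of non-differentiability in $(0,1)$? Do the intermediate dimensions of a planar diagonal self-affine set exist without assuming~\eqref{e:S}?
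\end{question}

\subsection{Illustrative examples}

\begin{example}
Take a Bedford--McMullen carpet with non-uniform fibres and $N_{\jh}$ maps in column $\jh$. The second equation in~\eqref{e:ridge} says that $\beta\log n_2$ is the mean of $\log N_{\jh}$ for weights proportional to $N_{\jh}^\rho$. By Lemma~\ref{l:ridge}, $S'=1-\gamma\rho$. So $S$ has a single maximum, where $\rho=1/\gamma$, and there $S''=-\gamma\log n_2/\sigma^2$. Here $\sigma^2$ is the variance of $\log N_{\jh}$ for weights proportional to $N_{\jh}^{1/\gamma}$. Hence
\[
\dim_\theta\Lambda-\hd\Lambda\sim\frac{2\pi^2\sigma^2(\log\gamma)^2}{\gamma\log n_2}\cdot\frac1{(\log\theta)^2}.
\]
This sharpens the two-sided bound in~\cite[Corollary~5.2.3(iv)]{Thesis}.
\end{example}

\begin{example}
The exponent $2$ is not universal. We use two columns of equal width, as in Barral and Feng's example of a non-unique measure of full dimension~\cite{BF}. By the intermediate value theorem there is $q_*\in(0,1/2)$ with $\log\frac{1-q_*}{q_*}=\frac3{2(1-2q_*)}$. Put
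\[
c=\frac{q_*(2-q_*)}{1-2q_*},\qquad\lambda=\frac{(q_*+c)^3}{2q_*(1-q_*)}.
\]
Choose $N\in\N$ with $c(1+c)\log N>\lambda$, take $A$ large, and let $B=Ac(1+c)(\log N)/\lambda>A$. Both columns have width $e^{-A}$. The first contains one map, of height $e^{-B(1+c)/c}$, and the second contains $N$ maps of height $e^{-B}$.

Each $p_\beta$ is uniform on the second column. If such a vector gives mass $q$ to the first column, then up to an additive constant $A(x+y)$ equals
\[
g(q)=-q\log q-(1-q)\log(1-q)+\frac\lambda{q+c}.
\]
The choice of constants gives $g'(q_*)=0$ and makes $q_*$ a double root of the monic cubic $(q+c)^3-2\lambda q(1-q)$. Therefore
\[
g''(q)=-\frac{(q-q_*)^2(q+c^3/q_*^2)}{q(1-q)(q+c)^3}.
\]
So $g$ has a unique maximum, of order four. Since $\beta=y$ is an analytic function of $q$ with non-zero derivative, $\omega=4$. Thus $\dim_\theta\Lambda-\hd\Lambda\sim(K/|\log\theta|)^{4/3}$.
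\end{example}

\section{Proof of the intermediate dimensions formula}

\subsection{Preliminaries}

Let $\chi_->0$ be the least of the numbers $-\log|\lambda_{i,j}|$, and let $\Pi\colon\A^\N\to\Lambda$ be the coding map. Paths are uniformly Lipschitz, so they form a compact set under locally uniform convergence. If $\Gamma$ is a path and $c>0$, then so is $\Gamma_c(t)=c\Gamma(t/c)$, and
\begin{equation}\label{e:scale}
\Phi_{\Gamma_c}(r)=c\,\Phi_\Gamma(r/c).
\end{equation}
Write $t_j=X_j^{-1}$. Each $E_I$ is non-decreasing, so with $\max\varnothing=0$,
\[
\Phi_\Gamma(r)=\sum_I\Bigl(E_I\bigl(\min_{j\in I}t_j(r)\bigr)-E_I\bigl(\max_{j\notin I}t_j(r)\bigr)\Bigr)^+ .
\]
Since $X_j'\ge\chi_-$, there is a constant $C$ such that for $r'\le r$,
\begin{equation}\label{e:lip}
|\Phi_\Gamma(r)-\Phi_{\tilde\Gamma}(r')|\le C\Bigl(r-r'+\sup_{t\le Cr}\|\Gamma(t)-\tilde\Gamma(t)\|\Bigr).
\end{equation}
In particular, the maximum defining $D(\theta)$ is attained when $\theta>0$.

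\subsection{Lower bound}

\begin{lemma}\label{l:lower}
Assume~\eqref{e:S}. For each $\eps>0$ there is $C_\eps$ such that for every path $\Gamma$ there is a probability measure $\nu$ on $\Lambda$ with
\[
\nu(B(z,e^{-r}))\le C_\eps\exp(-\Phi_\Gamma(r)+\eps r)\qquad(z\in\R^d,\ r\ge0).
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $O(\eps)r$ in place of $\eps r$, where the implied constant depends only on the IFS. Fix $\ell$ with $\log\mathcal N_\ell\le\eps\ell$. For $k\ge1$, let $\mu_k$ be an invariant measure witnessing that $(\Gamma(k\ell)-\Gamma((k-1)\ell))/\ell\in\K$. Let $w_1,w_2,\dots\in\A^\ell$ be independent, with $w_k$ distributed as the first $\ell$ symbols under $\mu_k$.

Let $e^{-Y_{k,j}}$ be the modulus of the $j$th ratio of $f_{w_k}$. Let $e^{-Q_{k,I}}$ be the probability of the value taken by the random map $f^I_{w_k}$. Then
\[
\mathbb EY_{k,j}=X_j(k\ell)-X_j((k-1)\ell),\qquad\mathbb EQ_{k,I}\ge E_I(k\ell)-E_I((k-1)\ell),
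\]
and all variances are bounded in terms of $\ell$ and the IFS. Apply Kolmogorov's maximal inequality on dyadic ranges of $n$. This gives $C_1$, independent of $\Gamma$, such that the following event $G$ has probability at least $1/2$: for all $n,j,I$, the sums $\sum_{k\le n}Y_{k,j}$ and $\sum_{k\le n}Q_{k,I}$ are within $\eps n+C_1$ of their means. Let $\nu$ be the law of $\Pi(w_1w_2\cdots)$ conditioned on $G$.

Fix $z$ and $r$, and put $r'=r-\eps r/\chi_--C_1$. If $r'\le0$ the bound follows from $\Phi_\Gamma(r)=O(r)$, so assume $r'>0$. Let $I_k=I(r',k\ell)$, and let $n$ be the number of $k\ge1$ with $I_k\ne\varnothing$. Then $n\ell\le r/\chi_-$. On $G$, if $j\in I_k$ then $\sum_{i\le k}Y_{i,j}\le r$, so the $j$th side of $f_{w_1\cdots w_k}([0,1]^d)$ has length at least $e^{-r}$. If in addition $\Pi(w_1w_2\cdots)\in B(z,e^{-r})$, then for each $k\le n$ the event
\[
\Omega_k=\bigl\{\,(z_j)_{j\in I_k}\in f^{I_k}_{w_1\cdots w_k}([-1,2]^{I_k})\,\bigr\}
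\]
occurs. Given $w_1,\dots,w_{k-1}$, at most $\mathcal N_\ell$ values of $f^{I_k}_{w_k}$ are compatible with $\Omega_k$. Hence $\mathbb E(e^{Q_{k,I_k}}1_{\Omega_k}\mid w_1,\dots,w_{k-1})\le\mathcal N_\ell$, and so
\[
\mathbb E\prod_{k\le n}e^{Q_{k,I_k}}1_{\Omega_k}\le\mathcal N_\ell^{\,n}\le e^{\eps r/\chi_-}.
\]
The set $I(r',t)$ decreases in $t$ and changes at most $d$ times. So on $G$,
\[
\sum_{k\le n}Q_{k,I_k}\ge\Phi_\Gamma(r')-d\ell\log\#\A-2d(\eps n+C_1)\ge\Phi_\Gamma(r)-O(\eps)r-C_2,
\]
by~\eqref{e:lip}, where $C_2$ does not depend on $\Gamma$, $z$ or $r$. The last two displays and $\mathbb P(G)\ge1/2$ give the result.
\end{proof}

\subsection{Upper bound}

No separation is needed here. We use the Frostman lemma for intermediate dimensions (\cite{FFK}, in the form \cite[Lemma~2.4.2(i)]{Thesis}). It states that if $0<s<\overline\dim_\theta\Lambda$, then there are a constant $C$, a sequence $c\to\infty$, and finitely supported probability measures $\nu_c$ on $\Lambda$ with
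\begin{equation}\label{e:frost}
\nu_c(B(z,e^{-cr}))\le Ce^{-scr}\qquad(z\in\R^d,\ \theta\le r\le1).
\end{equation}
For $\theta=1$, take uniform measures on maximal separated sets.

\begin{lemma}\label{l:upper}
For every diagonal IFS and $\theta\in(0,1]$ we have $\overline\dim_\theta\Lambda\le D(\theta)$.
\end{lemma}

\begin{proof}
Take $s$ and $\nu_c$ as above, and lift $\nu_c$ to $\A^\N$. Fix $n\in\N$, and put $\tau=1/(n\chi_-)$ and $\ell=\lceil c\tau\rceil$. Cut the first $n\ell$ symbols of $\ii$ into blocks $w_1,\dots,w_n$ of length $\ell$. There are $e^{o(c)}$ possibilities for the number of occurrences of each letter in each block. Condition on the likeliest, and call the resulting measure $\mathbb P_c$. By~\eqref{e:frost}, for $r\in[\theta,1]$ the grid cube of side $e^{-cr}$ containing $\Pi(\ii)$ has entropy at least $scr-o(c)$ under $\mathbb P_c$.

The next step is Misiurewicz's averaging argument~\cite{Mis}. Let $\mu_{k,c}$ be the average of the shifts of $\mathbb P_c$ by $(k-1)\ell,\dots,k\ell-1$ places. Along a subsequence, $\mu_{k,c}$ converges to an invariant measure $\mu_k$ for each $k\le n$. The letter frequencies of $w_k$, which are deterministic, converge to the marginal of $\mu_k$. Fix $u\in\N$, cut $w_k$ into subwords of length $u$ at each of the $u$ possible offsets, and average. Subadditivity and concavity of entropy give
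\[
\frac1\ell H_{\mathbb P_c}(f^I_{w_k})\le\frac1uH_{\mu_{k,c}}(f^I_{\ii|u})+O(u/\ell).
\]
Letting $c\to\infty$ and then $u\to\infty$ shows that $H_{\mathbb P_c}(f^I_{w_k})\le c\tau h_I(\mu_k)+o(c)$.

Let $\Gamma$ be a path with derivative $((\chi_j(\mu_k))_j,(h_I(\mu_k))_I)$ on $[(k-1)\tau,k\tau]$ for $k\le n$. Fix $r\in[\theta,1]$ and put $I_k=I(r,(k-1)\tau)$. If coordinate $j$ lies in exactly $k$ of the sets $I_1,\dots,I_n$, then it lies in the first $k$, and $X_j(k\tau)\ge r$. (For $k=n$ use $n\tau\chi_-=1$.) So the $j$th ratio of $f_{w_1\cdots w_k}$ has modulus at most $e^{-cr+o(c)}$. It follows that the maps $f^{I_1}_{w_1},\dots,f^{I_n}_{w_n}$ determine the cube containing $\Pi(\ii)$ up to $e^{o(c)}$ possibilities. Comparing entropies, dividing by $c$ and letting $c\to\infty$,
\[
sr\le\tau\sum_{k\le n}h_{I_k}(\mu_k)\le\Phi_\Gamma(r)+d\tau\log\#\A .
\]
Thus $D(\theta)\ge s-d\tau\theta^{-1}\log\#\A$. Now let $n\to\infty$.
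\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\theta>0$ and let $\Gamma$ attain $D(\theta)$. Given $\delta\in(0,1)$, apply Lemma~\ref{l:lower} to $\Gamma_c$ with $c=\theta^{-1}\log(1/\delta)$. By~\eqref{e:scale}, the resulting measure satisfies $\nu(U)\le C_\eps|U|^{D(\theta)-\eps}$ whenever $\delta^{1/\theta}\le|U|\le\delta$. Summing over a cover gives $\underline\dim_\theta\Lambda\ge D(\theta)-\eps$. With Lemma~\ref{l:upper}, $\dim_\theta\Lambda=D(\theta)$.

Now let $s=\lim_{\theta\to0}D(\theta)$, so that $\hd\Lambda\le s$ and $D(0)\le s$. By~\eqref{e:scale}, for each $k\in\N$ there is a path with $\Phi(r)\ge sr$ on $[1/k,k]$. By compactness and~\eqref{e:lip}, there is a path with $\Phi(r)\ge sr$ for all $r>0$. Hence $D(0)=s$. Lemma~\ref{l:lower} and the mass distribution principle give $\hd\Lambda\ge s$. This proves the formula and continuity at $0$. Continuity on $(0,1]$ holds for all bounded sets~\cite{FFK}.
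\end{proof}

\section{Proof of the formulae for sponges and carpets}

\begin{proof}[Proof of Corollary~\ref{c:sponge}]
Here $X_j(t)=t\log n_j$ for every path, so $\Phi_\Gamma$ is affine in $\Gamma$. We have $\min_r\Phi_\Gamma(r)/r=\min_\nu\int\Phi_\Gamma\,d\nu$. Paths and measures both form compact convex sets, so the minimax theorem~\cite{Sion} gives $D(\theta)=\min_\nu\max_\Gamma\int\Phi_\Gamma\,d\nu$. Put $w_k(t)=W_\nu(t\log n_k)$ and $w_{d+1}=0$. By Fubini's theorem,
\[
\int\Phi_\Gamma\,d\nu=\int_0^\infty\sum_{k=1}^d(w_k(t)-w_{k+1}(t))E'_{\{1,\dots,k\}}(t)\,dt ,
\]
where sets that are not relevant have coefficient zero. By~\eqref{e:Ksep}, the largest possible value of the integrand is $\max_p\sum_kw_k(H_{\{1,\dots,k\}}(p)-H_{\{1,\dots,k-1\}}(p))$. Applying Gibbs' inequality to each conditional distribution in turn shows that this is $P(w_1,\dots,w_d)$. It also gives a maximiser which is measurable in $t$, and hence an optimal path.
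\end{proof}

The proof of Theorem~\ref{t:carpets} uses the forward orbit of $\theta$ and the backward orbit of $1$ under a map $v$ attached to the path. When $v(r)=\gamma r$, these are the two families of scales in the cover of~\cite{BK}.

\begin{lemma}\label{l:config}
Consider a Gatzouras--Lalley or Bara\'nski carpet, and let $\theta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item A configuration of ratio $\theta$ and value $s$ gives a piecewise linear path with $\Phi(r)\ge sr$ on $[\theta,1]$.
\item If a path satisfies $\Phi(r)\ge sr$ and $t_2(r)<t_1(r)$ on $[\theta,1]$, then there is a configuration of some order $L$, ratio $\theta$ and value at least $s$, with $r_{2L-2}<r_{2L-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rescale so that $r_{2L-1}=1$. Let $T_k$ be the total mass of $M_k$, with $T_{-1}=0$. On $[T_{k-1},T_k]$ let the path have constant derivative, given by the exponents and entropies of the probability vector proportional to $m_k$. Continue it linearly after $T_{2L+1}$. Then $t_2(r_k)=T_k$ and $t_1(r_k)=T_{k+2}$. On $[r_{k-1},r_k]$ both $t_1$ and $t_2$ are affine, with $t_2\le t_1$. So
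\begin{equation}\label{e:planar}
\Phi(r)=E_{\{1,2\}}(t_2(r))+E_{\{1\}}(t_1(r))-E_{\{1\}}(t_2(r))
\end{equation}
is affine there, and $\Phi(r_k)=\Phi_k\ge sr_k$.

(ii) The map $v=X_2\circ t_1$ is an increasing homeomorphism of $[0,\infty)$, with $t_2\circ v=t_1$ and $v(r)>r$ on $[\theta,1]$. Let $L$ be least with $v^L(\theta)\ge1$. For $0\le k\le L$ put $r_{2k}=v^k(\theta)$ and $r_{2k+1}=v^{k-L+1}(1)$. Then
\[
\theta=r_0<r_1\le r_2<r_3\le\dots\le r_{2L-2}<r_{2L-1}=1\le r_{2L}<r_{2L+1}.
\]
Let $T_k=t_2(r_k)$ and $T_{-1}=0$, so that $T_{k+2}=t_1(r_k)$. By~\eqref{e:Ksep} we can choose $m_k$ so that $\chi_j(m_k)$ is the increment of $X_j$ on $[T_{k-1},T_k]$, and $H(m_k)$ and $H_1(m_k)$ are at least the increments of $E_{\{1,2\}}$ and $E_{\{1\}}$. This is a configuration, and $\Phi_k\ge\Phi(r_k)\ge sr_k$ by~\eqref{e:planar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:carpets}]
For a Gatzouras--Lalley carpet every path has $t_2(r)<t_1(r)$ for $r>0$, so the formula follows from Lemma~\ref{l:config}. Every configuration satisfies
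\begin{equation}\label{e:ratios}
\gamma_-\le r_{k+2}/r_k\le\gamma_+,\qquad r_k\le r_{k+1}\le\gamma_+\chi_1(M_{k+1})\le\gamma_+r_k,
\end{equation}
and this gives the range of $L$.

For a Bara\'nski carpet take an optimal path. If $t_1\ne t_2$ throughout $[\theta,1]$, apply Lemma~\ref{l:config}, interchanging coordinates if necessary. Otherwise $t_1(r)=t_2(r)=t$ for some $r\in[\theta,1]$. By~\eqref{e:Ksep} there is then $p$ with $\chi_1(p)=\chi_2(p)=r/t$ and $tH(p)\ge\Phi(r)\ge rD(\theta)$. The linear path given by $p$ has $\Phi(r')/r'=H(p)/\chi_1(p)\ge D(\theta)$ for all $r'>0$. Hence $D(\theta)=D(0)=\hd\Lambda$.
\end{proof}

\section{Proof of results on the form of the intermediate dimensions}

Throughout this section $\Lambda$ is a Gatzouras--Lalley carpet with non-uniform fibres.

\subsection{Two lemmas}

Applying Gibbs' inequality within each column and then across columns gives, for $\rho>0$,
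\begin{equation}\label{e:gibbs}
\max_p\bigl(H_1-\alpha\chi_1+\rho(H-H_1-\beta\chi_2)\bigr)=\log\sum_{\jh}a_{\jh}^\alpha Z_{\jh}(\beta)^\rho .
\end{equation}
The unique maximiser has $p_i$ proportional to $a_{\jh}^\alpha Z_{\jh}(\beta)^{\rho-1}b_i^\beta$. In the same way $x\le d_1$ and $y\le s_+$. Fix $\bar p$ with $x(\bar p)=d_1$. Families such as $p_\beta$ go back to~\cite{LG}; see also~\cite{Luz}.

\begin{lemma}\label{l:ridge}
For $\beta\in(\beta_0,s_+)$ the system~\eqref{e:ridge} has a unique solution, which is analytic in $\beta$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\rho(\beta)>0$, $x(p_\beta)=\alpha(\beta)$, $y(p_\beta)=\beta$, and $\alpha'(\beta)=-\rho(\beta)\gamma(p_\beta)$;
\item if $x(p)\ge\alpha(\beta)$ and $y(p)\ge\beta$, then $p=p_\beta$;
\item $\max S=\hd\Lambda>d_1+\beta_0$, the set $\mathcal B$ is finite, and the maximisers of $x+y$ are the $p_\beta$ with $\beta\in\mathcal B$.
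\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta\in(s_-,s_+)$ and $\rho\in\R$, let $A(\beta,\rho)$ be the value of $\alpha$ solving the first equation in~\eqref{e:ridge}, and let $q_{\jh}$ be its summands. Then $\partial_\rho A$ is a positive multiple of $\sum q_{\jh}\log Z_{\jh}$. At a zero of $\partial_\rho A$, the second derivative $\partial^2_\rho A$ is a positive multiple of $\sum q_{\jh}(\log Z_{\jh})^2>0$. Some $Z_{\jh}(\beta)$ exceed $1$ and some are less than $1$, so $A\to\infty$ as $\rho\to\pm\infty$. Hence there is a unique critical point $\rho(\beta)$, which is analytic by the implicit function theorem. Since $A(\beta,0)=d_1$, we have $\rho(\beta_0)=0$ and $\alpha(\beta_0)=d_1$, and $\rho(\beta)>0$ for $\beta>\beta_0$.

At $p_\beta$ we have $H-H_1-\beta\chi_2=\sum q_{\jh}\log Z_{\jh}=0$, and the maximum in~\eqref{e:gibbs} is $0$. This gives $y(p_\beta)=\beta$, $x(p_\beta)=\alpha(\beta)$, and (ii). Differentiating the first equation in~\eqref{e:ridge} and using the second gives $\alpha'\chi_1(p_\beta)+\rho\chi_2(p_\beta)=0$. This proves~(i).

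Thus $S'=1-\rho\gamma(p_\beta)$ equals $1$ at $\beta_0$. We claim that $\rho(\beta)\to\infty$ as $\beta\to s_+$. Otherwise, as $0\le\alpha\le d_1$, a limit of the $q_{\jh}$ would be strictly positive and satisfy $\sum q_{\jh}\log Z_{\jh}(s_+)=0$. This is impossible, because no term is positive and some term is negative. So $S$ is strictly increasing near $\beta_0$ and strictly decreasing near $s_+$, and by analyticity it has finitely many maximisers.

Now take any $p$. If $y(p)\le\beta_0$ then $x+y\le d_1+\beta_0=S(\beta_0)$. If $y(p)=s_+$ then $x+y\le\lim_{\beta\to s_+}S(\beta)$ by (ii). Otherwise (ii) gives $x+y\le S(y(p))$, with equality only for $p=p_{y(p)}$. With~\eqref{e:LG}, this proves~(iii).
\end{proof}

The next lemma reduces the problem, up to a bounded error in $\log\theta$, to a one-dimensional recursion. It plays the part of the iteration of $T_s$ in~\cite{BK}. Fix $s>\hd\Lambda$. Given probability vectors $p_0,\dots,p_L$, define
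\begin{align*}
\xi_0&=x(p_0)+\frac{s-x(p_0)-y(p_0)}{1-1/\gamma(p_0)},\\
\xi_k&=s-y(p_k)-\frac{x(p_k)-\xi_{k-1}}{\gamma(p_k)}\qquad(1\le k\le L-1).
\end{align*}
We call $p_0,\dots,p_L$ an \emph{$s$-chain of order $L$} if $x(p_{k+1})\ge\xi_k$ for $0\le k\le L-1$. Let $\mathcal T(s)$ be the supremum of $\sum_{k=1}^{L-1}\log\gamma(p_k)$ over all $s$-chains. Rearranging the recursion,
\begin{equation}\label{e:step}
\xi_k-\xi_{k-1}=s-\hd\Lambda+\Delta(\xi_{k-1},p_k),
\end{equation}
where
\[
\Delta(\xi,p)=\bigl(\hd\Lambda-x(p)-y(p)\bigr)+(x(p)-\xi)\bigl(1-1/\gamma(p)\bigr).
\]
Both terms of $\Delta$ are non-negative along a chain, so $0\le\xi_0<\dots<\xi_{L-1}\le d_1$.

\begin{lemma}\label{l:chain}
There is an $s$-chain of order $L$ if and only if there is a configuration of order $L$ and value at least $s$. Moreover, there is $C$ depending only on $\Lambda$ such that for $\theta\in(0,1)$,
\[
\mathcal T(s)>|\log\theta|+C\ \Longrightarrow\ \dim_\theta\Lambda\ge s\ \Longrightarrow\ \mathcal T(s)\ge|\log\theta|-C .
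\]
\end{lemma}

\begin{proof}
Given $p_0,\dots,p_L$, choose positive multiples $\hat m_k$ of $p_k$ whose partial sums satisfy $u_k:=\chi_2(\hat M_k)=\chi_1(\hat M_{k+1})$ for $0\le k\le L-1$. They are unique up to a common factor. Put $\ell_k=\chi_1(\hat m_{k+1})=\chi_2(\hat M_k)-\chi_1(\hat M_k)$. For $k\ge1$ we have $\ell_k=\chi_2(\hat m_k)=\gamma(p_k)\ell_{k-1}$, and $H(\hat m_k)=x(p_k)\ell_{k-1}+y(p_k)\ell_k$. By induction,
\begin{equation}\label{e:xi}
\xi_k\ell_k=su_k-\sum_{i\le k}H(\hat m_i).
\end{equation}
So the vectors form an $s$-chain exactly when $\sum_{i\le k}H(\hat m_i)+H_1(\hat m_{k+1})\ge su_k$ for each $k$. In that case $(\hat m_0,0,\hat m_1,0,\dots,\hat m_L,0)$ is a configuration of order $L$, value at least $s$, and ratio $u_0/u_{L-1}$.

Conversely, given a configuration of value at least $s$, put $\hat m_0=m_0$ and $\hat m_k=m_{2k-1}+m_{2k}$. These are non-zero because $\chi_2>\chi_1$, and $u_k=r_{2k}$. By superadditivity they give an $s$-chain. By~\eqref{e:ratios}, $u_{L-1}\le r_{2L-1}\le\gamma_+u_{L-1}$.

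Finally, $1-1/\gamma_-\le\ell_k/u_k\le1$, so $\log(u_{L-1}/u_0)=\sum_{k=1}^{L-1}\log\gamma(p_k)+O(1)$. The implications now follow from Theorem~\ref{t:carpets} and monotonicity in $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:asymp}}

As in~\cite{BK}, the idea is that a long chain spends most of its time near a neutral fixed point. Write $s=\hd\Lambda+\eps$. By Lemma~\ref{l:chain} it suffices to prove
\begin{equation}\label{e:T}
\mathcal T(s)\sim K\eps^{-1+1/\omega}\qquad(\eps\to0).
\end{equation}

The function $\alpha$ is a strictly decreasing diffeomorphism from $(\beta_0,s_+)$ onto an open interval $J\subset(0,d_1)$. On $J$ define $\psi(\alpha(\beta))=\hd\Lambda-S(\beta)$ and $\phi=\eps+\psi$. The zeros of $\psi$ are the points $\xi^\beta=\alpha(\beta)$ with $\beta\in\mathcal B$. There $\alpha'=-1$, so $\psi(\xi^\beta+z)\sim\kappa_\beta z^{\omega_\beta}$. Write $J_\beta(\eta)=[\xi^\beta-\eta,\xi^\beta+\eta]$. For each fixed small $\eta$, a change of variables gives
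\begin{equation}\label{e:int}
\int_{J_\beta(\eta)}\frac{dz}{\phi(z)}\sim\frac{2\pi}{\omega_\beta\sin(\pi/\omega_\beta)}\,\kappa_\beta^{-1/\omega_\beta}\eps^{-1+1/\omega_\beta}.
\end{equation}

Fix $0<\delta<(1-1/\gamma_-)/4$. Choose $\eta$ so that the $J_\beta(2\eta)$ are disjoint subsets of $J$ on which $|\psi'|\le\delta$. Shrink $\eta$ so that also $|\log\gamma(p_{\beta'})-\log\gamma(p_\beta)|\le\delta$ whenever $\alpha(\beta')\in J_\beta(\eta)$. Let $\eps<\delta\eta$. For $\xi\in J_\beta(\eta)$ we then have
\begin{equation}\label{e:unit}
\phi(\xi)\le\Bigl(1-\frac1{\gamma_-}\Bigr)\frac\eta2,\qquad\frac1{1+\delta}\le\int_\xi^{\xi+\phi(\xi)}\frac{dz}{\phi(z)}\le\frac1{1-\delta}.
\end{equation}

\emph{Upper bound.} On the compact set $\{(\xi,p):0\le\xi\le x(p)\}$, the continuous function $\Delta$ vanishes only at the points $(\xi^\beta,p_\beta)$, $\beta\in\mathcal B$. The total increase of $\xi_k$ along a chain is at most $d_1$. So by~\eqref{e:step}, all but a bounded number of steps $(\xi,p)=(\xi_{k-1},p_k)$ satisfy
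\[
\xi,\,x(p)\in J_\beta(\eta)\quad\text{and}\quad\log\gamma(p)\le\log\gamma(p_\beta)+\delta
\]
for some $\beta\in\mathcal B$, and the bound does not depend on $\eps$. For such a step, Lemma~\ref{l:ridge}(ii) and $|\psi'|\le\delta$ give
\[
\Delta(\xi,p)\ge\psi(x(p))+(x(p)-\xi)(1-1/\gamma_-)\ge\psi(\xi).
\]
Hence the intervals $[\xi_{k-1},\xi_{k-1}+\phi(\xi_{k-1})]$ for these steps have disjoint interiors, and they lie in $J_\beta(2\eta)$. By~\eqref{e:unit},
\[
\mathcal T(s)\le O(1)+(1+\delta)\sum_{\beta\in\mathcal B}(\log\gamma(p_\beta)+\delta)\int_{J_\beta(2\eta)}\frac{dz}{\phi(z)} .
\]

\emph{Lower bound.} Let $\xi^-$ and $\xi^+$ be the least and greatest zeros of $\psi$. Take $p_0=p_{\beta'}$ with $\alpha(\beta')=\xi^--\eta$. By~\eqref{e:unit}, $\xi_0\in[\xi^--\eta,\xi^--\eta/2]$. Inductively take $p_k=p_{\beta'}$ with $\alpha(\beta')=\xi_{k-1}$, so that $\xi_k=\xi_{k-1}+\phi(\xi_{k-1})$. Stop at the first term $\xi_{L-1}\ge\xi^++\eta/2$, and put $p_L=\bar p$.

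The map $\xi\mapsto\xi+\phi(\xi)=s-\alpha^{-1}(\xi)$ is increasing. By~\eqref{e:unit} it moves points of each $J_\beta(\eta)$ by at most $\eta/2$. Therefore $\xi_{L-1}\le\xi^++\eta<d_1$, so we have an $s$-chain. For the same reasons the sequence meets $[\xi^\beta-\eta,\xi^\beta-\eta/2]$ for every $\beta\in\mathcal B$, and the steps starting in $J_\beta(\eta)$ cover $J_\beta(\eta/2)$. By~\eqref{e:unit},
\[
\mathcal T(s)\ge(1-\delta)\sum_{\beta\in\mathcal B}(\log\gamma(p_\beta)-\delta)\int_{J_\beta(\eta/2)}\frac{dz}{\phi(z)} .
\]
Using~\eqref{e:int} in both bounds and letting $\delta\to0$ proves~\eqref{e:T}. \qed

\subsection{Proof of Theorem~\ref{t:form}}

\begin{proof}[Proof of part (i)]
By Theorem~\ref{t:asymp} and monotonicity, $\dim_\theta\Lambda>\hd\Lambda$ for $\theta>0$. Let $0<\theta<\theta'\le1$ and $s=\dim_\theta\Lambda$. Take a configuration $\mathbf m$ of ratio $\theta$ and value $s$ with $r_{2L-2}<r_{2L-1}$, and form its $s$-chain as in Lemma~\ref{l:chain}.

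We claim that $\xi_{L-1}<d_1$. By~\eqref{e:xi} and superadditivity,
\[
sr_{2L-2}\le\Phi_{2L-2}\le sr_{2L-2}-\xi_{L-1}\chi_1(m_{2L-1}+m_{2L})+H_1(m_{2L-1})+H_1(m_{2L}).
\]
If $\xi_{L-1}=d_1$, this forces $\Phi_{2L-2}=sr_{2L-2}$ and $x(m_{2L-1})=d_1$. Put $z=r_{2L-1}-r_{2L-2}>0$, which equals both $\chi_2(m_{2L-1})$ and $\chi_1(m_{2L+1})$. By~\eqref{e:LG},
\[
\Phi_{2L-1}-\Phi_{2L-2}=(H-H_1)(m_{2L-1})+H_1(m_{2L+1})\le(y(m_{2L-1})+d_1)z\le z\hd\Lambda<sz .
\]
This contradicts $\Phi_{2L-1}\ge sr_{2L-1}$ and proves the claim.

Thus every $\xi_k$ is less than $d_1$. By concavity of $H_1-\xi_{k-1}\chi_1$, moving $p_k$ any positive distance towards $\bar p$ gives a vector with $x>\xi_{k-1}$. The recursion is continuous in $(s,\xi,p)$. So by induction on $k$, for $s'>s$ close enough to $s$, small perturbations of $p_1,\dots,p_L$ give an $s'$-chain of order $L$. Let $\mathbf m'$ be a configuration of order $L$ and value at least $s'$. By superadditivity, $\mathbf m+\lambda\mathbf m'$ is a configuration of value greater than $s$ for every $\lambda>0$. For small $\lambda$ its ratio is less than $\theta'$, so $\dim_{\theta'}\Lambda>s$.
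\end{proof}

\begin{proof}[Proof of part (ii)]
By continuity assume $\theta<1$. Since $v(\theta)\ge\gamma_-\theta\ge1$, Lemma~\ref{l:config} gives an optimal configuration of order $1$. Normalise so that $\chi_2(m_0)=\theta$ and $\chi_2(m_1)=1-\theta$. Any such pair extends to a configuration, because $\chi_1(m_0+m_1)\le1/\gamma_-\le\theta$. It is best to take $m_2$ and $m_3$ proportional to $\bar p$, and then
\begin{align*}
\Phi_0&=d_1\theta+(H-d_1\chi_1)(m_0)+(H_1-d_1\chi_1)(m_1),\\
\Phi_1&=d_1+(H-d_1\chi_1)(m_0)+(H-d_1\chi_1)(m_1).
\end{align*}
The value is the minimum over $\rho\in[0,1]$ of $((1-\rho)\Phi_0+\rho\Phi_1)/(\theta+(1-\theta)\rho)$. This expression is concave in $(m_0,m_1)$ and monotone in $\rho$, so by~\cite{Sion} we may maximise over $(m_0,m_1)$ first. The formula follows because~\eqref{e:gibbs} gives
\begin{equation}\label{e:Psi}
\Psi(\rho)=\max_p\frac{H_1+\rho(H-H_1)-d_1\chi_1}{\chi_2}\qquad(\rho\ge0).\qedhere
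\end{equation}
\end{proof}

\begin{proof}[Proof of part (iii)]
By~\eqref{e:Psi}, $\Psi$ is convex and continuous on $[0,\infty)$, and by the implicit function theorem it is analytic on $(0,\infty)$. Letting $\rho\to0$ in $\sum a_{\jh}^{d_1}(Z_{\jh}(\Psi(\rho)/\rho)^\rho-1)/\rho=0$ gives $\Psi'(0+)=\beta_0$. Evaluating~\eqref{e:Psi} at a maximiser of $x+y$ gives $\Psi(1)\ge\hd\Lambda-d_1>\beta_0$. So $\Psi$ is strictly convex, and $\Psi'(\rho_1)=\Psi(1)$ for some $\rho_1\in(0,1)$. Define an analytic map $\theta\colon(0,\rho_1)\to(0,1)$ by
\[
\frac{\theta(\rho)}{1-\theta(\rho)}=\frac{\rho\Psi'(\rho)-\Psi(\rho)}{\Psi(1)-\Psi'(\rho)} .
\]
It tends to $0$ as $\rho\to0$ and to $1$ as $\rho\to\rho_1$. Since $\Psi$ lies above its tangent at $\rho$, the minimum in (ii) at $\theta=\theta(\rho)$ equals $\Psi'(\rho)$. Hence $\dim_{\theta(\rho)}\Lambda=d_1+\Psi'(\rho)$ for $\rho$ near $\rho_1$. If $\dim_\theta\Lambda$ were analytic on $(0,1)$, this identity would hold on all of $(0,\rho_1)$. Letting $\rho\to0$ would give $\hd\Lambda=d_1+\beta_0$, contradicting Lemma~\ref{l:ridge}(iii).
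\end{proof}

\subsection{Proof of Proposition~\ref{p:corner}}

Put $\theta_0=\gamma^{-L}$ and $D_0(\theta)=\dim_\theta\Lambda_0$. By \cite[Corollary~5.2.3(iii)]{Thesis}, the one-sided derivatives of $D_0$ at $\theta_0$ satisfy $0<\partial_-<\partial_+$. Suppose that there are carpets $\Lambda_n$, with contraction ratios converging to those of $\Lambda_0$, for which $D_n(\theta)=\dim_\theta\Lambda_n$ is differentiable throughout $U$. An optimal piecewise linear path for one carpet gives a path for another by using the same probability vectors. This leaves the entropies unchanged and alters $X_j(t)$ by $o(1)t$. So by the estimate~\eqref{e:lip}, $D_n\to D_0$ uniformly near $\theta_0$.

Fix a small $\delta>0$, let $\theta_\pm=\theta_0\pm\delta$, and take $n$ large. Normalise configurations so that their last $r_k$ is $1$; those of a given order and with ratio in $[\theta_-,\theta_+]$ then form a compact set. By Theorem~\ref{t:carpets} only the orders $L$ and $L+1$ occur on $[\theta_-,\theta_+]$, only $L$ occurs at $\theta_+$, and only $L+1$ occurs at $\theta_-$. The set of $\theta$ at which a given order is optimal is closed. So both orders are optimal at some $\theta_n\in(\theta_-,\theta_+)$, and $\theta_n\to\theta_0$ because $\gamma_-^L\le1/\theta_n\le\gamma_+^L$.

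Let $\mathbf m$ and $\mathbf m'$ be optimal configurations of order $L$ at $\theta_n$ and $\theta_+$. By~\eqref{e:ratios}, $r_k'/r_k=1+O(\delta)$ for every $k$. The configuration $(1-\lambda)\mathbf m+\lambda\mathbf m'$ has ratio $\theta_n+\lambda(\theta_+-\theta_n)$. By concavity its value is at least
\[
\min_k\frac{(1-\lambda)D_n(\theta_n)r_k+\lambda D_n(\theta_+)r_k'}{(1-\lambda)r_k+\lambda r_k'}=D_n(\theta_n)+\lambda(1+O(\delta))\bigl(D_n(\theta_+)-D_n(\theta_n)\bigr).
\]
Let $\lambda\to0$, and repeat the argument with order $L+1$ and $\theta_-$. We obtain
\[
(1-O(\delta))\frac{D_n(\theta_+)-D_n(\theta_n)}{\theta_+-\theta_n}\le D_n'(\theta_n)\le(1+O(\delta))\frac{D_n(\theta_n)-D_n(\theta_-)}{\theta_n-\theta_-}.
\]
Letting $n\to\infty$ and then $\delta\to0$ gives $\partial_+\le\partial_-$, a contradiction. \qed

\end{document}
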